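\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{amsmath}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\def\bbZ{\mathbb{Z}}
\def\bbR{\mathbb{R}}
\def\Ia{\mathcal I_\alpha}
\def\Nw{\mathscr N_{\textup{weak}}}

\begin{document}

\title[Two weight inequalities by summation by parts]{A short proof of the two weight norm inequalities for the bilinear fractional integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{42B20, 42B25}
\keywords{Bilinear fractional integral; two weight inequality; summation by parts.}

\begin{abstract}
Li and Sun characterized the strong and weak type bounds of the bilinear fractional integral from $L^{p_1}(\sigma_1)\times L^{p_2}(\sigma_2)$ to $L^q(w)$ and $L^{q,\infty}(w)$ by Sawyer type test conditions, for $1<p_1,p_2\le q<\infty$ and $p_1+p_2\ge p_1p_2$. We give a short proof of their theorem. It replaces the stopping time constructions of the earlier proofs by a summation by parts, and the only result it quotes is Doob's maximal inequality.
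\end{abstract}

\maketitle

\section{Introduction and Main Results}

Throughout, weights are positive locally finite Borel measures on $\bbR^n$, and $0<\alpha<2n$. Two weights $\sigma_1,\sigma_2$ determine the bilinear fractional integral
\[
 \Ia(f_1\sigma_1,f_2\sigma_2)(x)=\iint\frac{f_1(y_1)f_2(y_2)}{(|x-y_1|+|x-y_2|)^{2n-\alpha}}\,d\sigma_1(y_1)\,d\sigma_2(y_2).
\]
Given a third weight $w$, let $\mathscr N$ and $\Nw$ be the least constants in $[0,\infty]$ for which
\begin{align}
 \|\Ia(f_1\sigma_1,f_2\sigma_2)\|_{L^q(w)}&\le\mathscr N\,\|f_1\|_{L^{p_1}(\sigma_1)}\|f_2\|_{L^{p_2}(\sigma_2)},\label{eq:norm}\\
 \|\Ia(f_1\sigma_1,f_2\sigma_2)\|_{L^{q,\infty}(w)}&\le\Nw\,\|f_1\|_{L^{p_1}(\sigma_1)}\|f_2\|_{L^{p_2}(\sigma_2)}.\label{eq:weak}
\end{align}
The problem is to estimate these constants by testing on indicators of cubes.

For linear operators, such estimates go back to Sawyer, who treated maximal operators in \cite{S1} and fractional integrals in \cite{S2}. The version for positive dyadic operators is due to Nazarov, Treil and Volberg \cite{NTV} and to Lacey, Sawyer and Uriarte-Tuero \cite{LSU}. Shorter proofs were found by Treil \cite{Tr} and by Hyt\"onen \cite{H}. Both use principal cubes, and the second runs two families of them in parallel. The recent versions for general filtrations in \cite{GL,Z} follow these two arguments.

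In the bilinear case, Li and Sun \cite{LS} characterized \eqref{eq:norm} and \eqref{eq:weak} by means of sparse operators, level sets and two rounds of principal cubes. Tanaka \cite{T1} derived a dyadic strong type theorem from the linear one by using three parallel families of principal cubes. The parallel method was developed further by Tanaka \cite{T2} and by H\"anninen, Hyt\"onen and Li \cite{HHL}. These three papers also treat other exponents, under other conditions, and they contain the simplest earlier approach that we know to the strong type.

Our purpose is to give a simpler proof of the full result of \cite{LS}, which reads as follows.

\begin{Theorem}[Li and Sun]\label{thm:main}
Suppose that $1<p_1,p_2\le q<\infty$ and $p_1+p_2\ge p_1p_2$. For weights $\sigma_1,\sigma_2,w$, put
\begin{align*}
\mathcal T&:=\sup_Q\frac{\|1_Q\,\Ia(1_Q\sigma_1,1_Q\sigma_2)\|_{L^q(w)}}{\sigma_1(Q)^{1/p_1}\sigma_2(Q)^{1/p_2}},\\
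\mathcal T_1^*&:=\sup_Q\frac{\|1_Q\,\Ia(1_Qw,1_Q\sigma_2)\|_{L^{p_1'}(\sigma_1)}}{w(Q)^{1/q'}\sigma_2(Q)^{1/p_2}},\\
\mathcal T_2^*&:=\sup_Q\frac{\|1_Q\,\Ia(1_Q\sigma_1,1_Qw)\|_{L^{p_2'}(\sigma_2)}}{\sigma_1(Q)^{1/p_1}w(Q)^{1/q'}},
\end{align*}
where $Q$ runs over all cubes. Then
\[
 \mathscr N\simeq\mathcal T+\mathcal T_1^*+\mathcal T_2^*
 \qquad\text{and}\qquad
 \Nw\simeq\mathcal T_1^*+\mathcal T_2^*.
\]
In particular, each of \eqref{eq:norm} and \eqref{eq:weak} holds with a finite constant exactly when the corresponding test constants are finite.
\end{Theorem}

Here $0/0=0\cdot\infty=0$, and implied constants depend only on $n,\alpha,p_1,p_2,q$.

The idea is to replace each dyadic average by the largest average over the ancestors of the cube, and then to sum by parts. The product rule splits the trilinear form into three terms, one for each test condition. The weak type uses the same three terms and needs only a different bound for one of them. We use no principal cubes, sparse families or Carleson embedding, and we do not appeal to the linear theorem.

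Several ingredients have precedents. The principle that each test condition should control its own part of the form is due to Nazarov; see \cite{NTV,Tr}. Our three terms play the role of the parts obtained in \cite{H,T1,HHL} by ordering the stopping cubes. The bound for the function $H$ in Lemma~\ref{lm:strong} is a variant of the testing theorems for maximal operators in \cite{S1,LS0}. Summation by parts has been applied to powers of potentials in \cite{VW,COV}, and to running maxima in the pathwise proof of Doob's inequality in \cite{ABPST}. What seems to be new is to apply it to the product of the running maxima, which makes stopping cubes unnecessary.

Section~\ref{sec:pre} contains the passage to finite dyadic sums, the necessity of the test conditions and the rules of summation. The strong type is proved in Section~\ref{sec:strong} and the weak type in Section~\ref{sec:weak}.

\section{Preliminaries}\label{sec:pre}

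Since the kernel is positive, we consider only non-negative functions. Set $\sigma_3:=w$ and $p_3:=q'$. When $i,j,k$ occur together, they denote $1,2,3$ in some order. The assumptions on the exponents then take the symmetric form
\begin{equation}\label{eq:exp}
 p_i\le p_k'\qquad\text{whenever }i\ne k.
\end{equation}

We discretize the kernel with the usual shifted dyadic grids (see \cite{HP}),
\[
 \mathscr D_t:=\{2^{-\nu}([0,1)^n+z+(-1)^\nu t):\nu\in\bbZ,\ z\in\bbZ^n\},\qquad t\in\{0,1/3\}^n.
\]
Two cubes of the same grid are nested or disjoint. The side length of $Q$ is written $\ell(Q)$. The following comparison is standard (cf.\ \cite[Section~2]{LS}), and we include its proof.

\begin{Proposition}\label{prop:kernel}
For all $x_1,x_2,x_3\in\bbR^n$,
\[
 (|x_k-x_i|+|x_k-x_j|)^{\alpha-2n}\simeq\sum_t\sum_{Q\in\mathscr D_t}\ell(Q)^{\alpha-2n}1_Q(x_1)1_Q(x_2)1_Q(x_3).
\]
\end{Proposition}

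\begin{proof}
Let $d$ be the diameter of $\{x_1,x_2,x_3\}$. If $d=0$, both sides are infinite. Otherwise the left side is comparable to $d^{\alpha-2n}$. A cube containing the three points has $\ell(Q)\ge d/\sqrt n$, and each grid has at most one such cube of each size. So the right side is $\lesssim d^{\alpha-2n}$.

Now choose $\nu$ with $3d<2^{-\nu}\le6d$. An interval of length $d$ cannot meet both $2^{-\nu}\bbZ$ and $2^{-\nu}(\bbZ+(-1)^\nu/3)$. Choosing $t$ one coordinate at a time, we find a cube in $\mathscr D_t$ of side $2^{-\nu}$ that contains the three points. So the right side is $\gtrsim d^{\alpha-2n}$.
\end{proof}

In particular, the kernel is symmetric in its three variables up to constants. This gives the easy half of Theorem~\ref{thm:main} in the usual way.

\begin{Proposition}\label{prop:nec}
We have $\mathcal T\le\mathscr N$ and $\mathcal T_1^*+\mathcal T_2^*\lesssim\Nw\le\mathscr N$.
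\end{Proposition}

\begin{proof}
Taking $f_1=f_2=1_Q$ gives $\mathcal T\le\mathscr N$, and Chebyshev's inequality gives $\Nw\le\mathscr N$. For $F\ge0$ we have Kolmogorov's inequality
\[
 \int_QF\,dw\le\int_0^\infty\min\{w(Q),\,s^{-q}\|F\|_{L^{q,\infty}(w)}^q\}\,ds=q'w(Q)^{1/q'}\|F\|_{L^{q,\infty}(w)}.
\]
Hence, for $f\ge0$ vanishing outside $Q$, the symmetry of the kernel yields
\begin{align*}
 \int f\,\Ia(1_Qw,1_Q\sigma_2)\,d\sigma_1&\simeq\int_Q\Ia(f\sigma_1,1_Q\sigma_2)\,dw\\
 &\lesssim\Nw\,w(Q)^{1/q'}\sigma_2(Q)^{1/p_2}\|f\|_{L^{p_1}(\sigma_1)}.
\end{align*}
By duality $\mathcal T_1^*\lesssim\Nw$, and $\mathcal T_2^*$ is handled in the same way.
\end{proof}

For the other half, let $\mathcal Q$ be a finite family of cubes from one grid, each having positive measure for all three weights. From now on, the cubes $P,Q,R$ belong to $\mathcal Q$ unless another range is indicated, and $\subset$ allows equality. Write $\langle f\rangle_Q^\sigma:=\sigma(Q)^{-1}\int_Qf\,d\sigma$ and define
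\[
 \lambda_Q:=\ell(Q)^{\alpha-2n}\prod_{i=1}^3\sigma_i(Q),\qquad
 \Lambda_{\mathcal Q}(f_1,f_2,f_3):=\sum_Q\lambda_Q\prod_{i=1}^3\langle f_i\rangle_Q^{\sigma_i}.
\]
By Proposition~\ref{prop:kernel} and Tonelli's theorem,
\begin{equation}\label{eq:reduce}
 \int\Ia(f_1\sigma_1,f_2\sigma_2)f_3\,dw\lesssim\sup_{\mathcal Q}\Lambda_{\mathcal Q}(f_1,f_2,f_3).
\end{equation}
The dyadic test functions and test constants are
\[
 \tau_{k,R}:=\sum_{Q\subset R}\frac{\lambda_Q}{\sigma_k(Q)}1_Q,\qquad
 T_k:=\max_R\frac{\|\tau_{k,R}\|_{L^{p_k'}(\sigma_k)}}{\sigma_i(R)^{1/p_i}\sigma_j(R)^{1/p_j}}.
\]
Integrating Proposition~\ref{prop:kernel} over $x_i,x_j\in R$ gives $\tau_{k,R}\lesssim1_R\,\Ia(1_R\sigma_i,1_R\sigma_j)$. Thus, uniformly in $\mathcal Q$,
\begin{equation}\label{eq:tests}
 T_1\lesssim\mathcal T_1^*,\qquad T_2\lesssim\mathcal T_2^*,\qquad T_3\lesssim\mathcal T.
\end{equation}
Theorem~\ref{thm:main} will follow from the next statement, in which $\mathcal Q$ is fixed.

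\begin{Theorem}\label{thm:dyadic}
Assume \eqref{eq:exp}, and let $0\le f_i\in L^{p_i}(\sigma_i)$. Then
\begin{equation}\label{eq:dstrong}
 \Lambda_{\mathcal Q}(f_1,f_2,f_3)\le3(T_1+T_2+T_3)\prod_{i=1}^3p_i'\|f_i\|_{L^{p_i}(\sigma_i)}.
\end{equation}
If $f_3=1_E$ for a Borel set $E$, then also
\begin{equation}\label{eq:dweak}
 \Lambda_{\mathcal Q}(f_1,f_2,f_3)\le5(T_1+T_2)\prod_{i=1}^3p_i'\|f_i\|_{L^{p_i}(\sigma_i)}.
\end{equation}
\end{Theorem}

We next record the rules of summation. Call $u:\mathcal Q\to[0,\infty)$ \emph{monotone} if $u(Q)\ge u(R)$ whenever $Q\subset R$. For such $u$, set
\[
 \Delta u(R):=u(R)-u(\hat R)\ge0,\qquad u^*:=\max_R u(R)1_R.
\]
Here $\hat R$ is the smallest cube of $\mathcal Q$ strictly containing $R$, and $u(\hat R):=0$ if there is none. Products and positive powers of monotone functions are monotone.

\begin{Lemma}\label{lm:rules}
If $u,v$ are monotone, $\mu$ is a weight and $\theta\ge1$, then
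\begin{gather}
 u(Q)=\sum_{R\supset Q}\Delta u(R),\label{eq:tele}\\
 \sum_R\Delta u(R)\,\mu(R)=\int u^*\,d\mu,\label{eq:int}\\
 \Delta(uv)\le v\,\Delta u+u\,\Delta v,\qquad\Delta(u^\theta)\le\theta u^{\theta-1}\Delta u.\label{eq:leibniz}
\end{gather}
\end{Lemma}

\begin{proof}
The cubes containing $Q$ form a chain, so the sum in \eqref{eq:tele} telescopes. For the same reason $\sum_R\Delta u(R)1_R=u^*$, and integration gives \eqref{eq:int}. The first inequality in \eqref{eq:leibniz} follows from $\Delta(uv)(R)=v(R)\Delta u(R)+u(\hat R)\Delta v(R)$, and the second from the mean value theorem.
\end{proof}

We apply these rules to the monotone functions
\[
 m_i(Q):=\max_{R\supset Q}\langle f_i\rangle_R^{\sigma_i},\qquad i=1,2,3.
\]
Doob's inequality states that, for any weight $\sigma$ and $1<p<\infty$, the dyadic maximal operator $f\mapsto\sup_R\langle|f|\rangle_R^\sigma1_R$ has norm at most $p'$ on $L^p(\sigma)$; see, e.g., \cite[Section~4]{Tr}. Since $m_i^*=\max_R\langle f_i\rangle_R^{\sigma_i}1_R$, it gives
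\begin{equation}\label{eq:doob}
 A_i:=\|m_i^*\|_{L^{p_i}(\sigma_i)}\le p_i'\|f_i\|_{L^{p_i}(\sigma_i)}.
\end{equation}
Also, $m_i(R)\le m_i^*$ on $R$, so
\begin{equation}\label{eq:cheb}
 m_i(R)^{p_i}\sigma_i(R)\le\int_R(m_i^*)^{p_i}\,d\sigma_i\le A_i^{p_i}.
\end{equation}
If $A_i=0$, then $m_i=0$ and all the sums below vanish. We may therefore assume that every $A_i$ is positive.

\section{Proof of Theorem~\ref{thm:main}: The Strong Type}\label{sec:strong}

\subsection{Summation by parts}
Put
\[
 L_R:=\sum_{Q\subset R}\lambda_Q=\int_R\tau_{k,R}\,d\sigma_k,\qquad k=1,2,3.
\]
We bound $\langle f_i\rangle_Q^{\sigma_i}$ by $m_i(Q)$, apply \eqref{eq:tele} to $m_1m_2m_3$, and interchange the sums. Together with the product rule in \eqref{eq:leibniz}, this gives
\begin{equation}\label{eq:split}
 \Lambda_{\mathcal Q}(f_1,f_2,f_3)\le\sum_R\Delta(m_1m_2m_3)(R)\,L_R\le S_1+S_2+S_3,
\end{equation}
where
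\[
 S_k:=\sum_R\Delta m_k(R)\,m_i(R)m_j(R)\,L_R.
\]

\subsection{The estimate of the three terms}

\begin{Lemma}\label{lm:strong}
For $k=1,2,3$, we have $S_k\le3T_kA_1A_2A_3$.
\end{Lemma}

\begin{proof}
Since \eqref{eq:exp} is symmetric, we may take $k=3$. By homogeneity, we may take $A_1=A_2=A_3=1$. Let $r:=p_3'$ and
\[
 H:=\max_R\,m_1(R)m_2(R)\,\tau_{3,R}.
\]
Then $m_1(R)m_2(R)L_R\le\int_RH\,d\sigma_3$. By \eqref{eq:int} with $d\mu=H\,d\sigma_3$ and H\"older's inequality,
\begin{equation}\label{eq:H}
 S_3\le\int m_3^*H\,d\sigma_3\le\|H\|_{L^r(\sigma_3)}.
\end{equation}

To estimate $H$, let $v:=(m_1m_2)^r$. If $R\subset P$, then $\tau_{3,R}\le\tau_{3,P}$. So \eqref{eq:tele} gives
\[
 v(R)\,\tau_{3,R}^r=\sum_{P\supset R}\Delta v(P)\,\tau_{3,R}^r\le\sum_P\Delta v(P)\,\tau_{3,P}^r.
\]
The last sum does not depend on $R$, so it dominates $H^r$. Integrating and using the definition of $T_3$, we get
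\begin{equation}\label{eq:Hr}
 \|H\|_{L^r(\sigma_3)}^r\le T_3^r\sum_P\Delta v(P)\,\sigma_1(P)^{\theta_1}\sigma_2(P)^{\theta_2},\qquad\theta_i:=r/p_i.
\end{equation}
For $i=1,2$, put $u_i:=m_i^{p_i}$, so that $v=u_1^{\theta_1}u_2^{\theta_2}$. We have $1\le\theta_i\le r$ by \eqref{eq:exp}, and $u_i(P)\sigma_i(P)\le1$ by \eqref{eq:cheb}. With all quantities evaluated at $P$, \eqref{eq:leibniz} yields
\begin{align*}
 \sigma_1^{\theta_1}\sigma_2^{\theta_2}\,\Delta v
 &\le\theta_1(u_1\sigma_1)^{\theta_1-1}(u_2\sigma_2)^{\theta_2}\,\sigma_1\Delta u_1
   +\theta_2(u_1\sigma_1)^{\theta_1}(u_2\sigma_2)^{\theta_2-1}\,\sigma_2\Delta u_2\\
 &\le r\,(\sigma_1\Delta u_1+\sigma_2\Delta u_2).
\end{align*}
By \eqref{eq:int}, $\sum_P\sigma_i(P)\Delta u_i(P)=A_i^{p_i}=1$. Hence the right side of \eqref{eq:Hr} is at most $2rT_3^r\le(3T_3)^r$, and the lemma follows from \eqref{eq:H}.
\end{proof}

Combining \eqref{eq:split}, Lemma~\ref{lm:strong} and \eqref{eq:doob} proves \eqref{eq:dstrong}. By \eqref{eq:reduce}, \eqref{eq:tests} and duality, $\mathscr N\lesssim\mathcal T+\mathcal T_1^*+\mathcal T_2^*$. The reverse inequality is in Proposition~\ref{prop:nec}, so the strong type part of Theorem~\ref{thm:main} is proved.

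\section{Proof of Theorem~\ref{thm:main}: The Weak Type}\label{sec:weak}

In \eqref{eq:split}, the constant $T_3$ was needed only for $S_3$. When $f_3$ is an indicator, this term can be bounded without it.

\begin{Lemma}\label{lm:weak}
If $f_3=1_E$ with $w(E)<\infty$, then $S_3\le2q\,T_1A_1A_2\,w(E)^{1/q'}$.
\end{Lemma}

\begin{proof}
Normalize $A_1=A_2=1$. Then $d\mu:=(m_1^*)^{p_1}d\sigma_1+(m_2^*)^{p_2}d\sigma_2$ has total mass $2$. By H\"older's inequality and the definition of $T_1$,
\[
 L_R=\int_R\tau_{1,R}\,d\sigma_1\le T_1\,\sigma_1(R)^{1/p_1}\sigma_2(R)^{1/p_2}w(R)^{1/q'}.
\]
For $i=1,2$, \eqref{eq:cheb} gives $m_i(R)^{p_i}\sigma_i(R)\le\min\{1,\mu(R)\}$. Since $1/p_1+1/p_2\ge1$, it follows that
\[
 m_1(R)m_2(R)L_R\le T_1\,\mu(R)\,w(R)^{1/q'}.
\]
Next, $m_3(R)w(R)\le w(E)$, because $\langle1_E\rangle_P^w\le w(E)/w(R)$ for all $P\supset R$. Let $u:=m_3^{1/q}\le1$. By \eqref{eq:leibniz} with $\theta=q$,
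\[
 \Delta m_3(R)\,w(R)^{1/q'}\le q\,\big(m_3(R)w(R)\big)^{1/q'}\Delta u(R)\le q\,w(E)^{1/q'}\Delta u(R).
\]
The last two displays and \eqref{eq:int} give
\[
 S_3\le q\,T_1w(E)^{1/q'}\int u^*\,d\mu\le2q\,T_1w(E)^{1/q'}.\qedhere
\]
\end{proof}

In \eqref{eq:split}, use Lemma~\ref{lm:strong} for $S_1,S_2$ and Lemma~\ref{lm:weak} for $S_3$. Since $q=p_3'$ and $w(E)^{1/q'}=\|1_E\|_{L^{p_3}(\sigma_3)}$, \eqref{eq:doob} then gives \eqref{eq:dweak}. This finishes the proof of Theorem~\ref{thm:dyadic}.

Finally, for $s,\rho>0$, let $E:=\{x:|x|<\rho,\ \Ia(f_1\sigma_1,f_2\sigma_2)(x)>s\}$. Then $w(E)<\infty$, and \eqref{eq:reduce}, \eqref{eq:tests} and \eqref{eq:dweak} show that
\[
 s\,w(E)\le\int_E\Ia(f_1\sigma_1,f_2\sigma_2)\,dw\lesssim(\mathcal T_1^*+\mathcal T_2^*)\,w(E)^{1/q'}\prod_{i=1}^2\|f_i\|_{L^{p_i}(\sigma_i)}.
\]
Dividing by $w(E)^{1/q'}$ when it is nonzero and letting $\rho\to\infty$, we obtain $\Nw\lesssim\mathcal T_1^*+\mathcal T_2^*$. With Proposition~\ref{prop:nec}, the proof of Theorem~\ref{thm:main} is complete.

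\begin{Remark}
The proof of Theorem~\ref{thm:dyadic} works for arbitrary coefficients $\lambda_Q\ge0$. It also works with two functions in place of three. For the exponents $p_1=p$ and $p_2=p'$, the sum in \eqref{eq:Hr} then has a single factor, with $\theta_1=1$, and equals $1$ by \eqref{eq:int}. So \eqref{eq:split}--\eqref{eq:Hr} reprove the linear $L^p$ theorem of \cite{NTV,LSU}, with constant $pp'(T_1+T_2)$.
\end{Remark}

\end{document}
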